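# A short proof of the existence of isometric solutions to the heterotic G₂-system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Barco, Fowdar and Moreno constructed solutions of the heterotic G₂-system on certain 2-step nilmanifolds, on $S^7$ and on the Aloff–Wallach space $N^{1,1}$. We give a short proof of both of their existence theorems. The nilmanifold theorem follows from one identity and a transversality argument, with no classification of Lie algebras. The argument covers every 7-dimensional 2-step nilmanifold with 3-dimensional commutator. The 3-Sasakian theorem reduces to a linear relation in a plane of 4-forms.

## 1. Introduction

Let $\varphi$ be a $\mathrm G_2$-structure on $M^7$ and let $\psi=\star\varphi$. Let $F$ be the curvature of a connection on a principal $G$-bundle over $M$, and let $\langle\cdot,\cdot\rangle$ be a non-degenerate Ad-invariant symmetric pairing on $\mathfrak g$. For co-closed structures, the *heterotic $\mathrm G_2$-system* [6] is
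$$
d\psi=0,\qquad F\wedge\psi=0,\qquad dT=\langle F\wedge F\rangle, \tag{H}
$$
where
$$
T=\tfrac16\star(d\varphi\wedge\varphi)\,\varphi-\star d\varphi .
$$

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and sums run over $i$. We often omit wedge signs and write $\eta_{jk}=\eta_j\wedge\eta_k$. Given 1-forms $e^1,\dots,e^4$, we put
$$
\sigma_1=e^{12}+e^{34},\qquad \sigma_2=e^{13}+e^{42},\qquad \sigma_3=e^{14}+e^{23}.
$$

**Theorem A.** *Let $N$ be a simply connected 7-dimensional nilpotent Lie group with Lie algebra $\mathfrak n$. Let $\Gamma$ be any cocompact lattice and $M=\Gamma\backslash N$.*

1. *If $\mathfrak n$ is $\mathbb R^2\oplus\mathfrak h_5$, $\mathbb R\oplus\mathfrak h_3^{\mathbb C}$ or $\mathfrak h_{\mathbb H}$, then (H) has a solution on $M$ with $G=\mathbb T^3$.*
2. *If $\mathfrak n$ is 2-step and $\dim[\mathfrak n,\mathfrak n]=3$, then (H) has a solution on $M$ with $G=\mathrm{SU}(2)$ and a solution with $G=\mathrm{SL}(2,\mathbb R)\times\mathrm U(1)$. The two $\mathrm G_2$-structures are distinct, but have the same metric and volume form.*

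This contains [1, Theorem 1.1]. There, part 2 is stated for $\mathbb R\oplus\mathfrak n_{3,2}$, $\mathfrak n_{7,3,A}$, $\mathfrak n_{7,3,B_1}$, $\mathfrak n_{7,3,C}$ and $\mathfrak h_{\mathbb H}$. These are five of the seven 2-step algebras with 3-dimensional commutator [13, 17].

The contact forms $\theta_i$ of a 3-Sasakian 7-manifold satisfy $d\theta_i=2(\theta_{jk}+\sigma_i)$ in a suitable local transverse orthonormal coframe. As in [1], put
$$
\begin{aligned}
\varphi_{ts}&=\theta_{123}+\theta_1\sigma_1+\theta_2\sigma_2-\theta_3\sigma_3,\\
\varphi_{np}&=-\tfrac{27}{125}\theta_{123}+\tfrac{27}{25}\textstyle\sum\theta_i\sigma_i,\\
\widehat\varphi_{ts}&=\theta_{123}-\textstyle\sum\theta_i\sigma_i .
\end{aligned}
$$

**Theorem B** ([1, Theorem 1.2]). *The system (H) has solutions with the following gauge groups.*

| | $S^7$ | $N^{1,1}$ |
|---|---|---|
| $\varphi_{ts}$ | $\mathrm{SL}(2,\mathbb R)\times\mathrm{SU}(2)\times\mathrm G_2$ | $\mathrm{SL}(2,\mathbb R)\times\mathrm U(1)$ |
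| $\varphi_{np}$ and $\widehat\varphi_{ts}$ | $\mathrm{SU}(2)\times\mathrm{SU}(2)$ | $\mathrm{SU}(2)\times\mathrm U(1)$ |

*Exactly as in [1], the pairing on $\mathfrak{sl}(2,\mathbb R)$ in the first row is not Ad-invariant, and is evaluated in a fixed trivialisation. All other pairings are Ad-invariant.*

In Theorems A(2) and B, no factor of the connection we construct is flat.

### Previous work

Compact solutions on nilmanifolds go back to [10]. Solutions with torus gauge group on 2-step nilmanifolds are studied in [17]. The $\mathrm{SU}(2)$ solution on $\mathfrak h_{\mathbb H}$ appears in [12], and other solutions on the squashed $S^7$ and $N^{1,1}$ appear in [7].

To my knowledge, the only previous proof of the two theorems of [1] is the original one. It expands $dT$ and $\langle F\wedge F\rangle$ in a coframe, for structure equations depending on several parameters, and matches coefficients. It then identifies the Lie algebras through Gong's classification [13]. In the 3-Sasakian case it also uses the instantons of [2], a theorem of Harland and Nölle [14], and a curvature computation of Ivanov and Ivanov [15].

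### What is new

* The identity $dT-\langle F\wedge F\rangle=\sum(w_i-1)|d\eta_i|^2\,e^{1234}$ of Proposition 2 settles all three nilmanifold gauge groups at once. Here the $w_i$ are the weights of the pairing. Its proof needs no normal form for the structure equations.
* A transversality argument replaces the classification. It gives the larger class in Theorem A(2), and it produces the $\mathrm U(1)$-bundle for every lattice.
* For Theorem B, the Bianchi identity becomes one linear relation in a fixed plane of 4-forms. One formula for the curvature of $K\to K/H$ replaces the three inputs [2, 14, 15].

We keep three ideas from [1]: the connection $\sum\eta_iY_i$, the change of two signs in $\varphi$, and the correction by an anti-self-dual instanton. On 3-Sasakian manifolds, $\mathrm{SU}(2)$-instantons of this type go back to [5, 7]. The $4+3$ splitting is used in [8, 11, 17]. The use of canonical homogeneous connections as instantons is well known; see [7]. The results we quote are textbook facts, stated where they are used.

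## 2. The instanton

Suppose $M$ carries 1-forms $\eta_i$ and 2-forms $\omega_i$ such that, locally, there is a coframe $e^1,\dots,e^4,\eta_1,\eta_2,\eta_3$ with
$$
(\omega_1,\omega_2,\omega_3)=(\sigma_1,\sigma_2,-\sigma_3)\quad\text{or}\quad(-\sigma_1,-\sigma_2,-\sigma_3).
$$
The two cases are exchanged by reversing $e^2$ and $e^3$. Put $v=e^{1234}$ and
$$
\varphi=\eta_{123}+\sum\eta_i\omega_i .
$$
In the first case, with $(\eta_1,\eta_2,\eta_3)=(e^7,e^5,e^6)$, this is the standard form
$$
e^{127}+e^{347}+e^{567}+e^{135}-e^{245}-e^{146}-e^{236}.
$$
So in both cases $\varphi$ is a $\mathrm G_2$-structure, the coframe is orthonormal, and $\mathrm{vol}=v\,\eta_{123}$.

Call a form *horizontal* if it involves only $e^1,\dots,e^4$. Let $*$ be the 4-dimensional Hodge star on horizontal forms. The $\omega_i$ span the self-dual 2-forms, and $\omega_p\omega_q=2\delta_{pq}v$. For a horizontal 2-form $\alpha$,
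$$
\star v=\eta_{123},\qquad \star(\eta_{jk}\,\alpha)=\eta_i\wedge *\alpha,\qquad\text{so}\qquad \psi=v+\sum\eta_{jk}\,\omega_i .
$$
In particular, every horizontal anti-self-dual 2-form $\beta$ satisfies
$$
\beta\wedge\psi=0,\qquad \beta\wedge\beta=-|\beta|^2v. \tag{1}
$$

In all our examples there are constants $a_i$ and $c$ such that
$$
d\eta_i=\Omega_i+c\,\eta_{jk},\qquad \Omega_i\text{ horizontal with self-dual part }a_i\omega_i . \tag{2}
$$
Define a 3-dimensional Lie algebra by
$$
[Y_j,Y_k]=\lambda_iY_i,\qquad \lambda_i=-(2a_i+c).
$$
It is abelian if all $\lambda_i$ vanish. If none vanishes, it is $\mathfrak{su}(2)$ when their signs agree and $\mathfrak{sl}(2,\mathbb R)$ otherwise. The diagonal pairing with weights $\langle Y_i,Y_i\rangle=w_i$ is invariant exactly when $\langle Y_i,[Y_j,Y_k]\rangle=\lambda_iw_i$ is independent of $i$.

**Lemma 1.** *The connection $A=\sum\eta_iY_i$ on the trivial bundle has curvature $\sum F_iY_i$, where*
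$$
F_i=\Omega_i-2a_i\eta_{jk},\qquad\text{and}\qquad F_i\wedge\psi=0 .
$$

*Proof.* We have $F_i=d\eta_i+\lambda_i\eta_{jk}$, which is the stated form. Moreover $\Omega_i\psi=2a_i\eta_{jk}v$ and $\eta_{jk}\psi=\eta_{jk}v$. ∎

## 3. Nilmanifolds

**Proposition 2.** *Assume (2) with $c=0$, and assume $d\omega_i=0$. Let $\mu=\frac13(a_1+a_2+a_3)$, and let $w_i$ be non-zero constants with $w_ia_i=\mu$. Then $d\psi=0$, the pairing with weights $w_i$ is invariant, and*
$$
dT-\langle F_A\wedge F_A\rangle=\sum(w_i-1)\,|\Omega_i|^2\,v. \tag{3}
$$

*Proof.* The pairing is invariant because $\lambda_iw_i=-2\mu$. The form $v=\frac12\omega_1^2$ is closed. So is $\eta_{jk}\omega_i$, because $\Omega_j\omega_i=\Omega_k\omega_i=0$. Hence $d\psi=0$.

Next, $d\varphi=6\mu v+\sum\eta_{jk}\Omega_i$, so $d\varphi\wedge\varphi=12\mu\,\mathrm{vol}$ and
$$
T=2\mu\varphi-\star d\varphi=-4\mu\,\eta_{123}+\sum\eta_i\,(2\mu\omega_i-*\Omega_i).
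$$
The form $*\Omega_i=2a_i\omega_i-\Omega_i$ is closed. Therefore
$$
\begin{aligned}
dT&=-4\mu\sum\eta_{jk}\Omega_i+\sum\Omega_i\,(2\mu\omega_i-*\Omega_i),\\
\sum w_iF_i^2&=-4\mu\sum\eta_{jk}\Omega_i+\sum w_i\Omega_i^2 .
\end{aligned}
$$
Subtract, and use $2\mu\omega_i=w_i(\Omega_i+*\Omega_i)$. The result is $\sum(w_i-1)\,\Omega_i\wedge*\Omega_i$. ∎

If $a_1=a_2=a_3$, we may take all $w_i=1$, and then (H) holds. In this case $T=\sum\eta_i\,d\eta_i-4\mu\,\eta_{123}$ is just the Chern–Simons form of $A$.

**Proof of Theorem A.** We use left-invariant forms on $N$, which descend to $M$.

*Part 1.* The three algebras are defined by $de^1=\dots=de^4=0$ and, respectively,
$$
(d\eta_1,d\eta_2,d\eta_3)=(\beta_1,0,0),\quad(\beta_1,\beta_2,0),\quad(\beta_1,\beta_2,\beta_3),
$$
where $\beta_1=e^{12}-e^{34}$, $\beta_2=e^{13}+e^{24}$ and $\beta_3=e^{14}-e^{23}$. These forms are anti-self-dual. Taking $\omega_i=-\sigma_i$, we have $a_i=0$, so $A$ is a $\mathbb T^3$-connection. Proposition 2 with $w_i=1$ gives (H).

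*Part 2: choice of metric.* Let $V\subset\mathfrak n^*$ be the annihilator of $[\mathfrak n,\mathfrak n]$, that is, the 4-dimensional space of closed invariant 1-forms. Let $U$ be a complement of $V$. Since $[\mathfrak n,\mathfrak n]$ is central, $d$ maps $U$ isomorphically onto a 3-plane $W\subset\Lambda^2V$. Orient $V$. We use two standard facts.

* The wedge product on $\Lambda^2V$ has signature $(3,3)$, and every negative definite 3-plane is the space of anti-self-dual forms of some inner product on $V$ [9, §1.1.5].
* The image of $\Gamma$ in $N/[N,N]$ is a lattice [18, Ch. II]. So $M$ fibres over a 4-torus whose constant 2-forms are $\Lambda^2V$.

Call a 3-plane in $\Lambda^2V$ *rational* if it is spanned by forms with integer periods on this torus. In the Grassmannian of 3-planes, the negative definite planes form a non-empty open set, the complements of $W$ form a dense open set, and the rational planes are dense. Hence some plane $L$ has all three properties.

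Choose an inner product with $\Lambda^-=L$, and an oriented orthonormal basis $e^1,\dots,e^4$ of $V$. Since $W\cap L=0$, the projection $W\to\Lambda^+$ is an isomorphism. So $U$ has a basis $\eta_1,\eta_2,\eta_3$ such that $d\eta_i$ has self-dual part $\sigma_i$.

*The $\mathrm{SU}(2)$ solution.* Take $\omega_i=-\sigma_i$. Then $a=(-1,-1,-1)$, so $A$ is an $\mathrm{SU}(2)$-connection. Proposition 2 with $w_i=1$ gives (H).

*The $\mathrm{SL}(2,\mathbb R)\times\mathrm U(1)$ solution.* Take $\omega=(\sigma_1,\sigma_2,-\sigma_3)$. Then $a=(1,1,-1)$, so $A$ is an $\mathrm{SL}(2,\mathbb R)$-connection, and $w=(\frac13,\frac13,-\frac13)$. Since every $w_i<1$, the right side of (3) is $-Cv$ for a constant $C>0$.

As $L$ is rational, it contains a form $\beta\neq0$ with periods in $2\pi\mathbb Z$. This is the curvature of a $\mathrm U(1)$-connection on the torus. Pull that connection back to $M$, and give $\mathfrak u(1)=\mathbb R$ the weight $C/|\beta|^2$. By (1), it is an instanton and contributes $-Cv$ to $\langle F\wedge F\rangle$. Its product with $A$ therefore solves (H).

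Both structures have the same oriented orthonormal coframe, hence the same metric and volume form. They are distinct, since they differ by $2(\eta_1\sigma_1+\eta_2\sigma_2)$. ∎

**Remark.** Proposition 2 also covers the parameter families of [1, §3.2]. They are the cases $a=(0,0,0)$, $(\delta,\delta,\delta)$ and $(\delta,-\delta,-\delta)$.

## 4. The 3-Sasakian case

### A linear relation

Each of the three structures has the form of Section 2 and satisfies (2) with $\Omega_i=a_i\omega_i$. The data are read off from $d\theta_i=2(\theta_{jk}+\sigma_i)$. For $\varphi_{np}$, the horizontal coframe is rescaled by $3/\sqrt5$.

| | $\eta_i$ | $\omega$ | $a$ | $c$ | $\lambda$ |
|---|---|---|---|---|---|
| $\varphi_{ts}$ | $\theta_i$ | $(\sigma_1,\sigma_2,-\sigma_3)$ | $(2,2,-2)$ | $2$ | $(-6,-6,2)$ |
| $\varphi_{np}$ | $-\frac35\theta_i$ | $-\frac95(\sigma_1,\sigma_2,\sigma_3)$ | $(\frac23,\frac23,\frac23)$ | $-\frac{10}3$ | $(2,2,2)$ |
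| $\widehat\varphi_{ts}$ | $\theta_i$ | $-(\sigma_1,\sigma_2,\sigma_3)$ | $(-2,-2,-2)$ | $2$ | $(2,2,2)$ |

By Lemma 1, $A$ is an instanton. Its group is $\mathrm{SL}(2,\mathbb R)$ in the first row and $\mathrm{SU}(2)$ in the other two.

Put $\chi=\sum\eta_{jk}\omega_i$, so that $\psi=v+\chi$. Take the weights $w_i=a_i^{-2}$. In each row these are three equal numbers, so the pairing is invariant on $\mathfrak{su}(2)$, and on $\mathfrak{sl}(2,\mathbb R)$ it is the one used in [1]. In every row,
$$
Q:=\langle F_A\wedge F_A\rangle=\sum(\omega_i-2\eta_{jk})^2=6v-4\chi .
$$

To find $dT$, use $\eta_i\,d\eta_i=a_i\eta_i\omega_i+c\,\eta_{123}$ to write
$$
\varphi=\sum a_i^{-1}\eta_i\,d\eta_i+\kappa\,\eta_{123},\qquad \kappa=1-c\sum a_i^{-1}. \tag{4}
$$
In the three rows, $\kappa=0,\ 16,\ 4$. Since $(d\eta_i)^2=2a_i^2v+2a_ic\,\eta_{jk}\omega_i$, we get
$$
d\varphi=2\Big(\sum a_i\Big)v+2c\,\chi+\kappa\,d\eta_{123},\qquad d\eta_{123}=\sum a_i\,\eta_{jk}\omega_i .
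$$

For $\varphi_{ts}$ and $\varphi_{np}$ this gives $d\varphi=4\psi$. Hence $d\psi=0$, $T=\frac23\varphi$, and
$$
dT=\tfrac83\psi=-\tfrac23Q+\tfrac{20}3v. \tag{5}
$$

For $\widehat\varphi_{ts}$ it gives $d\eta_{123}=-2\chi$ and $d\varphi=-12v-4\chi$. So $\chi$ and $v$ are exact, and $d\psi=0$. Also $d\varphi\wedge\varphi=-36\,\mathrm{vol}$, so $T=-2\varphi+8\eta_{123}$ and
$$
dT=24v-8\chi=2Q+12v. \tag{6}
$$

It remains to obtain $v$, and on $(S^7,\varphi_{ts})$ also $\psi$, from further instantons.

### The auxiliary instantons

**Lemma 3.** *For suitable non-degenerate invariant pairings, the following hold.*

1. *There is an $\mathrm{SU}(2)$-connection $A'$ on $S^7$, and a $\mathrm U(1)$-connection $A'$ on $N^{1,1}$, which for each of the three structures is an instanton with $\langle F_{A'}\wedge F_{A'}\rangle=v$.*
2. *There is an instanton $A''$ on $(S^7,\varphi_{ts})$ with gauge group $\mathrm G_2$ and $\langle F_{A''}\wedge F_{A''}\rangle=\psi$.*

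*Proof.* Let $M=K/H$ with $K$ compact and simple. Let $b$ be minus the Killing form of $\mathfrak k$, and identify the tangent space at the base point with $\mathfrak m=\mathfrak h^\perp$. The $\mathfrak h$-part of the Maurer–Cartan form is a $K$-invariant connection on $K\to M$. Its curvature is $F(x,y)=-[x,y]_{\mathfrak h}$ for $x,y\in\mathfrak m$ [16, Ch. II, Theorem 11.1]. So its component along $z\in\mathfrak h$ is
$$
F^z(x,y):=b(F(x,y),z)=-b([z,x],y). \tag{7}
$$
Thus, up to sign, $F^z$ is the isotropy action of $z$ viewed as a 2-form. It is non-zero for $z\ne0$, because the kernel of the isotropy action is a proper ideal of $\mathfrak k$.

*Part 1.* Write $S^7=\mathrm{Sp}(2)/\mathrm{Sp}(1)$ and $N^{1,1}=\mathrm{SU}(3)/\mathrm U(1)$. In this standard description [3, Ch. 13; 7, §2.2], the metric and the forms $\theta_i,\sigma_i$ are $K$-invariant. The horizontal subspace of $\mathfrak m$ is the tangent space of the symmetric space $S^4$ or $\mathbb{CP}^2$, and the metric on it is a multiple of $b$.

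The isotropy action of $z$ annihilates each $\theta_i$, so $F^z$ is horizontal. It also annihilates each $\sigma_i$, so as an element of $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$ it commutes with $\Lambda^+$. Hence $F^z$ is anti-self-dual. By (1), the connection is an instanton and $b(F\wedge F)$ is a negative multiple of $v$. The multiple is constant by homogeneity, so we can rescale the pairing to obtain $v$.

*Part 2.* Let $r$ be the radius on $\mathbb R^8$. The Reeb fields of $S^7$ are linear, so the forms $r^2\theta_i$ have linear coefficients. By (4) with $\kappa=0$, so does
$$
r^4\varphi_{ts}=\sum a_i^{-1}(r^2\theta_i)\,d(r^2\theta_i).
$$
Hence $\Phi=\frac14d(r^4\varphi_{ts})=r^3dr\wedge\varphi_{ts}+r^4\psi$ has constant coefficients. Evaluating at a point of $S^7$ shows that it is the Cayley form in an orthonormal basis. Its stabiliser is $\mathrm{Spin}(7)$, which acts transitively on $S^7$ with isotropy group $\mathrm G_2$ [4, §2]. This action preserves $\varphi_{ts}=(\partial_r\lrcorner\,\Phi)|_{S^7}$.

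We recall three facts about $\mathrm G_2$ [4, §2]. It acts irreducibly on $\mathbb R^7$. Its invariant 4-forms are the multiples of $\psi$. Every $\alpha\in\mathfrak g_2\subset\Lambda^2$ satisfies $\alpha\wedge\psi=0$ and $\alpha\wedge\alpha\wedge\varphi=-|\alpha|^2\mathrm{vol}$.

Apply (7) to $S^7=\mathrm{Spin}(7)/\mathrm G_2$. By irreducibility, $b|_{\mathfrak m}$ is a multiple of the metric. So each $F^z$ lies in $\mathfrak g_2$, and the connection is an instanton. The form $b(F\wedge F)$ is invariant, hence a constant multiple of $\psi$. The multiple is non-zero because $b(F\wedge F)\wedge\varphi=-|F|^2\mathrm{vol}$. Rescaling the pairing gives $\psi$. ∎

**Proof of Theorem B.** Consider the product instanton $A\oplus A'$. For $\varphi_{ts}$ and $\varphi_{np}$, multiply the pairings of its two factors by $-\frac23$ and $\frac{20}3$. For $\widehat\varphi_{ts}$, multiply them by $2$ and $12$. By (5), (6) and Lemma 3, this solves (H). It gives the second row of the theorem and the case $(N^{1,1},\varphi_{ts})$.

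On $(S^7,\varphi_{ts})$, equation (5) gives
$$
dT=-\tfrac23t\,Q+\tfrac{20}3t\,v+\tfrac83(1-t)\,\psi\qquad\text{for every }t\in\mathbb R .
$$
For $t\ne0,1$, all three coefficients are non-zero. Multiply the pairings of $A$, $A'$ and $A''$ by them. Then $A\oplus A'\oplus A''$ solves (H) with gauge group $\mathrm{SL}(2,\mathbb R)\times\mathrm{SU}(2)\times\mathrm G_2$, with the same free parameter $t$ as in [1]. ∎
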